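\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\md}{mod}

\begin{document}
\title{The regularity threshold for dynamical bounds\\ with positive Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jitomirskaya and Mavi proved that for piecewise H\"older quasiperiodic potentials a positive continuous Lyapunov exponent forces the lower transport exponent to vanish, and asked whether this holds for all ergodic potentials. We show that it does not. It fails for quasiperiodic potentials with any prescribed modulus of continuity weaker than H\"older, and it fails for H\"older potentials if continuity of the Lyapunov exponent is dropped. In the positive direction, we extend their theorem to potentials that are H\"older only in the mean, and obtain power-logarithmic bounds whenever the density of states is H\"older. We also prove that a portion of the wave packet is confined, along a sequence of times, under an iterated logarithmic modulus of continuity.
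\end{abstract}

\section{Introduction}

This paper concerns the spreading of wave packets for the operators
\begin{equation}\label{H}
H_\theta u(n)=u(n+1)+u(n-1)+f(\theta+n\omega)u(n)
\end{equation}
on $\ell^2(\Z)$. Here $\theta\in\T=\R/\Z$, $\omega$ is irrational, and $f$ is a bounded real Borel function. Put
\[
a(n,t)=\frac12\sum_{j=0,1}|\langle e^{-itH_\theta}\delta_j,\delta_n\rangle|^2,\qquad
a_T(n)=\frac2T\int_0^\infty e^{-2t/T}a(n,t)\,dt .
\]
The moments are $\langle|X|^p(t)\rangle=\sum_n(1+|n|)^pa(n,t)$ and $\langle|X|_T^p\rangle=\sum_n(1+|n|)^pa_T(n)$. The portion of the packet within distance $r$ is $P_T(r)=\sum_{|n|\le r}a_T(n)$. As in \cite{JM}, let
\[
\beta^+(p)=\limsup_{t\to\infty}\frac{\log\langle|X|^p(t)\rangle}{p\log t},\qquad
\beta^-(p)=\liminf_{T\to\infty}\frac{\log\langle|X|_T^p\rangle}{p\log T},
\]
\[
\underline\xi=\lim_{\delta\to0}\liminf_{T\to\infty}\frac{\log\inf\{r\ge1:P_T(r)>\delta\}}{\log T}.
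\]

A positive Lyapunov exponent is compatible with almost ballistic motion along a sequence of times \cite{La,DJLS}. One may still hope that it confines the packet along some other sequence, so that $\beta^-=\underline\xi=0$. Damanik and Tcheremchantsev \cite{DT07,DT08} proved $\beta^-=0$ for trigonometric polynomials. Jitomirskaya and Mavi \cite[Theorems 1.1 and 1.7]{JM} treated piecewise H\"older $f$. They obtained $\underline\xi=0$ for a.e.\ $\theta$ when the Lyapunov exponent is positive on a set charged by the density of states. When it is positive and continuous, they obtained $\beta^-=0$ for all $\omega$ and $\beta^+=0$ for Diophantine $\omega$. Han and Jitomirskaya \cite{HJ} extended this to a class of zero entropy dynamics. Power-logarithmic bounds have been derived from large deviation estimates, notably for analytic and Gevrey $f$ \cite{JP,Liu,SS}. Liu and Wang \cite{LW} showed that the order $(\log t)^p$ cannot be lowered for the almost Mathieu operator.

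Remarks 1.4 and 1.8 of \cite{JM} ask whether the conclusions $\underline\xi=0$ and $\beta^-=0$ hold for all ergodic potentials; see also \cite[\S1]{HJ}. We answer the question on $\beta^-$ in the negative and find the exact regularity at which the conclusion breaks down. For $\underline\xi$ we obtain a partial positive answer.

Let $\osc_hf(\theta)$ be the oscillation of $f$ on $(\theta-h,\theta+h)$. We call $f$ \emph{$\gamma$-H\"older in the mean}, $0<\gamma\le1$, if $\int_\T\osc_hf\le Ch^\gamma$. This class contains the piecewise $\gamma$-H\"older functions and all functions of bounded variation.

Let $L$ be the Lyapunov exponent and $\N$ the density of states measure. They are related by the Thouless formula $L(z)=\int\log|z-x|\,d\N(x)$; see \cite{DF} for this and other standard facts. For a measure $\nu$ write $\nu(E;s)=\nu([E-s,E+s])$, and put $\sigma(s)=\sup_E\N(E;s)$. One always has $\sigma(s)=O(1/|\log s|)$ \cite{CS}. We will use the condition
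\begin{equation}\label{little}
\sigma(s)=o(1/|\log s|),\qquad s\to0.
\end{equation}
It holds whenever $L$ is continuous. Indeed,
\begin{equation}\label{dini}
\int_0^y\N(E;s)\frac{ds}s=\int\log\max(|x-E|,y)\,d\N(x)-L(E)
\end{equation}
then tends to zero uniformly as $y\to0$, by Dini's theorem, and it dominates $\N(E;y^2)|\log y|$.

Let $q_n$ be the continued fraction denominators of $\omega$. We call $\omega$ Diophantine if $q_{n+1}<q_n^{1+\kappa}$ for some $\kappa$ and all large $n$, and of bounded type if $q_{n+1}/q_n$ is bounded.

Our first result weakens both hypotheses of \cite[Theorem 1.7]{JM} and makes the conclusion quantitative.

\begin{theorem}\label{upper}
Let $f$ be $\gamma$-H\"older in the mean, let $\inf_EL(E)>0$, and let $p>0$.
\begin{enumerate}
\item If \eqref{little} holds, then $\beta^-(p)=0$ for all $\theta$. If moreover $\omega$ is Diophantine, then $\beta^+(p)=0$ for all $\theta$.
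\item Suppose $\sigma(s)\le Cs^\alpha$ with $0<\alpha\le1$. Put $\Gamma=(1+\alpha)/(\alpha\gamma)$, or $\Gamma=1/(\alpha\gamma)$ if $f$ is piecewise $\gamma$-H\"older. Then $\sup_\theta\langle|X|^p(t)\rangle\le C_p(\log t)^{p\Gamma}$ along a sequence $t\to\infty$. If $\omega$ is Diophantine, then
\[
\sup_\theta\langle|X|^p(t)\rangle\le C_p(\log t)^{(1+\kappa)p\Gamma}\qquad\text{for all }t\ge3,
\]
and for $\omega$ of bounded type one may take $\kappa=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
No large deviation estimate is assumed. For instance, if $f$ is increasing and bi-Lipschitz on $[0,1)$, then $\N$ is Lipschitz, and $\inf L>0$ at large coupling \cite{JK}. For $\omega$ of bounded type we then get the bound $C_p(\log t)^p$.
\end{remark}

Our main result shows that neither hypothesis can be removed.

\begin{theorem}\label{lower}
Let $\omega$ be of bounded type.
\begin{enumerate}
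\item Let $w>0$ be nondecreasing, with $w(h)/h^\gamma\to\infty$ as $h\to0$ for every $\gamma>0$. There is a continuous $f$ with modulus of continuity $O(w)$ such that $L$ is continuous, $L\ge\frac12$ on $\R$, and
\[
\beta^-(p)\ge\frac12-\frac1{2p}\qquad\text{for all }\theta\in\T\text{ and }p>1.
\]
\item There is a H\"older continuous $f$ such that $L\ge\frac12$ on $\R$ and $\beta^-(p)\ge\frac15$ for all $\theta\in\T$ and $p\ge2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $\omega$ be of bounded type and let $w>0$ be nondecreasing. Positivity and continuity of $L$ imply $\beta^-\equiv0$ for all $f$ with modulus of continuity $O(w)$ if and only if $\liminf_{h\to0}w(h)/h^\gamma<\infty$ for some $\gamma>0$.
\end{corollary}

\begin{remark}
In the random polymer model, transport is caused by an energy at which $L$ vanishes \cite{JSS}. Here there is no such energy. The energy that carries the transport depends on both the time scale and the phase.
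\end{remark}

\begin{remark}
Part 2 shows that $o$ cannot be replaced by $O$ in \eqref{little}. In that example $L$ is necessarily discontinuous. Discontinuity in the energy is known to occur even for Gevrey potentials \cite{XZ}; see also \cite{WY}.
\end{remark}

For a portion of the packet the H\"older condition is far from necessary. Let $\log_{(m)}$ be the $m$-fold iterated logarithm, let $\log^*T$ be the least $m$ with $\log_{(m)}T\le1$, and put $r(T)=\exp(2\sqrt{\log T})$. We write $\E$ for the average over $\theta$.

\begin{theorem}\label{part}
Let $H_\theta$ be any ergodic family with bounded potential, and suppose that $\N(\{L>0\})>0$.
\begin{enumerate}
\item $\limsup_{T\to\infty}(\log^*T)^2\,\E P_T(r(T))=\infty$.
\item If $H_\theta$ is given by \eqref{H}, with any irrational $\omega$, and $\int\osc_hf\le1/\log_{(m)}(1/h)$ for some $m$ and all small $h$, then $\underline\xi=0$ for a.e.\ $\theta$.
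\end{enumerate}
\end{theorem}

\begin{remark}
Without the factor $(\log^*T)^2$, a positive upper limit in part 1 would give $\underline\xi=0$ a.e.\ for all ergodic potentials. We have not been able to prove or disprove that statement. We also do not know whether $\beta^-(p)$ can be positive for $p\le1$ when $L$ is positive and continuous.
\end{remark}

Section \ref{key} reduces the theorems to several lemmas and one construction. The construction is in Section \ref{rough}, and the lemmas are proved in Section \ref{proofs}. The passage from estimates at complex energies to dynamics follows \cite{DT03,DT07,DT08}. Counting eigenvalues at the scales $q_n$ in order to estimate determinants goes back to \cite{JK}, and the use of potential theory in Theorem \ref{part} is in the spirit of \cite{Si}.

The construction borrows three ideas: prescribing local eigenvalues \cite{Cr,Po}, averaging over small shifts of the energy to keep $L$ positive \cite{Av,We}, and using solutions that vanish on a sparse set, as in mosaic models \cite{W+}. Such solutions also appear, as an obstruction to be excluded, in \cite{JLS}. The new point is that they can be arranged at every scale at once while $\N$ stays regular.

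\section{Key lemmas}\label{key}

For an interval $I\subset\Z$ let $H_I$ be the restriction of $H$ to $I$, $G_I(z)=(z-H_I)^{-1}$, $D_I(z)=\det(z-H_I)$ and $G=G_\Z$. Fix $K$ such that all spectra lie in $[3-K/2,K/2-3]$. If $I=[a,b]$, then $G_I(b,a)=1/D_I$. If $J=[a,c]$ with $b<c\le\infty$, then $(z-H_J)G_I\delta_a=\delta_a-D_I^{-1}\delta_{b+1}$, and hence
\begin{equation}\label{res}
\|G_J\delta_a-G_I\delta_a\|\le\|G_J\|/|D_I|.
\end{equation}
Let $\nu_{\theta,I}$ be the normalized eigenvalue counting measure of $H_{\theta,I}$. We use the same letter for a measure and its distribution function. Cutting a bond is a rank two perturbation, so
\begin{equation}\label{count}
|\E\,\nu_{\theta,I}(x)-\N(x)|\le2/|I|.
\end{equation}

\begin{lemma}\label{DK}
Let $q=q_n\ge3$, $\eta>0$ and $\rho=2\,|\{\osc_{3/q}f>\eta\}|+12/q$. For all $\theta$, all $x$ and all $I$ with $|I|=q$,
\[
\N(x-\eta)-\rho/2\le\nu_{\theta,I}(x)\le\N(x+\eta)+\rho/2 .
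\]
\end{lemma}

\begin{lemma}\label{pot}
Let $|E|\le K/2$ and $0<y,\eta\le1$. If $\nu$ is a probability measure on $[-K/2,K/2]$ with $\nu(E;s)\le\N(E;s+\eta)+\rho$ for all $s>0$, then
\[
\int\log\max(|x-E|,y)\,d\nu(x)\ge L(E)-\sigma(2\sqrt\eta)-2\sqrt\eta-(\sigma(2\eta)+\rho)\log\frac Ky .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $\chi=\min(1,\inf L)$. Take $q,\eta,\rho$ as in Lemma \ref{DK}, with $\sigma(2\sqrt\eta)+2\sqrt\eta\le\chi/4$. Define $t_q$ by
\[
\log(Kt_q)=\frac{\chi}{4(p+2)(\sigma(2\eta)+\rho)} .
\]
Let $1\le t\le t_q$. By the two lemmas, $|D_I(z)|\ge e^{\chi q/2}$ whenever $|I|=q$ and $z$ lies on a horizontal side of the rectangle $|\Re z|\le K/2$, $|\Im z|\le1/t$. On the vertical sides $|D_I(z)|\ge3^q$.

For $j\in\{0,1\}$, the vector $v=G(z)\delta_j$ equals $v(1)G_{[2,\infty)}\delta_2$ on $[2,\infty)$. So \eqref{res} and its mirror image give $\|1_{|n|>q+1}v\|\le2t^2e^{-\chi q/2}$ on the boundary of the rectangle. Integrate against $e^{-itz}$ over this contour. The Cauchy--Schwarz inequality and the ballistic bound $\langle|X|^{2p}(t)\rangle\le C_pt^{2p}$ then give
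\begin{equation}\label{main}
\langle|X|^p(t)\rangle\le(q+2)^p+C_pt^{p+2}e^{-\chi q/2}\le C_pq^p .
\end{equation}
The last step uses $\rho\ge1/q$.

For part 1 take $\eta=q^{-\gamma/2}$. Then $\rho\le Cq^{-\gamma/2}$, so $\log t_q/\log q\to\infty$ by \eqref{little}. At $T=\sqrt{t_q}$, \eqref{main} and the ballistic bound give $\langle|X|^p_T\rangle\le C_pq^p$. Hence $\beta^-(p)=0$. If $\omega$ is Diophantine and $t$ is large, apply \eqref{main} with the least $n$ such that $t\le t_{q_n}$. Then $\log q_n\le(1+\kappa)\log q_{n-1}=o(\log t)$, so $\beta^+(p)=0$.

For part 2 take $\eta=q^{-\gamma/(1+\alpha)}$, or $\eta=Cq^{-\gamma}$ in the piecewise H\"older case. Then $\sigma(2\eta)+\rho\le Cq^{-1/\Gamma}$, so $q\le C_p(\log t_q)^\Gamma$. We conclude in the same way.
\end{proof}

Call a potential $V$ \emph{$(T,B)$-transparent} if there are $E\in[-K,K]$ and real sequences $u,\tilde V$ such that, for $|n|\le3T$,
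\[
|\tilde V(n)-V(n)|\le1/T,\qquad u(n+1)+u(n-1)+\tilde V(n)u(n)=Eu(n),
\]
\[
B^{-1}\le\|(u(n),u(n-1))\|\le B .
\]

\begin{lemma}\label{transport}
If $V$ is $(T,B)$-transparent, $T\ge CB^4$ and $p>1$, then $\langle|X|_T^p\rangle\ge c_pB^{-2p-6}T^{(p-1)/2}$.
\end{lemma}

\begin{proposition}\label{constr}
In each part of Theorem \ref{lower} there is an $f$, with the stated regularity and the stated properties of $L$, such that $n\mapsto f(\theta+n\omega)$ is $(T,B)$-transparent for all $\theta$ and all large $T$. Here $B=T^{o(1)}$ in part 1 and $B=T^{1/100}$ in part 2.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{lower} and Corollary \ref{cor}]
The theorem follows from Lemma \ref{transport} and Proposition \ref{constr}. Its first part gives the ``only if'' direction of the corollary. If $w(h_j)\le Ch_j^\gamma$ with $h_j\to0$, run the proof of Theorem \ref{upper}(1) along denominators $q\in[6/h_j,C/h_j]$.
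\end{proof}

Now let $H_\theta$ be a general ergodic family. Let $m^I$ be the average over $j\in I$ of the spectral measures of $H_\theta$ and $\delta_j$. For $|I|=n$ define
\[
F(n,T)=\E\iint\log|x-x'+2i/T|\,dm^I(x)\,dm^I(x'),\qquad\Lambda=\int L\,d\N .
\]
By the ergodic theorem and the Thouless formula, $\lim_{n\to\infty}F(n,T)\ge\Lambda$.

\begin{lemma}\label{energy}
Let $n<n'$ be powers of two with $n\ge2$, and let $T\ge3$.
\begin{enumerate}
\item[(a)] $F(n,T)\ge-Cn^{-1}\log T$.
\item[(b)] $F(n',T)-F(n,T)$ is nonnegative and nondecreasing in $T$.
\item[(c)] If $T\le e^n$, then $F(n,T)\le C\big(\E P_T(n^2)+(\log n)^{-1/4}+n^{-1}\log T+T^{-1}\big)$.
\item[(d)] In the setting of Lemma \ref{DK}, $F(n,T)\ge\Lambda-CT(\eta+\rho)$ for $n\ge q^2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{part}]
By hypothesis $\Lambda>0$. Let $n_0<\dots<n_k$ be large powers of two with $\log^4n_{j+1}\le n_j$. Put $T_j=\exp(\log^2n_j)$, so that $n_j^2=r(T_j)$. By (b) and (a),
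\begin{align*}
F(n_{j+1},T_0)-F(n_j,T_0)&\le F(n_{j+1},T_{j+1})-F(n_j,T_{j+1})\\
&\le F(n_{j+1},T_{j+1})+Cn_j^{-1/2}.
\end{align*}
Summing and using (c), we get
\begin{equation}\label{chain}
F(n_k,T_0)\le C\sum_{j=0}^k\Big(\E P_{T_j}(r(T_j))+(\log n_j)^{-1/4}\Big).
\end{equation}

For part 1 take $n_{j+1}=2^{\lfloor n_j^{1/4}\rfloor}$ and let $k\to\infty$. We may start the sequence at any of its terms, so $\sum_j\E P_{T_j}(r(T_j))=\infty$. Since $\log^*T_j\ge j/3$ for large $j$, part 1 follows.

For part 2 let $q$ be a large denominator and $k=m+1$. Let $n_k$ be the least power of two above $q^2$, and $n_{j-1}$ the least power of two above $\log^4n_j$. Then $n_0\to\infty$ with $q$, and $n_0\le(\log_{(m+1)}q)^5$. With $\eta=(\log_{(m)}(q/3))^{-1/2}$ we have $\rho\le C\eta$ and $T_0\eta\to0$. By (d) and \eqref{chain}, $\E P_{T_j}(r(T_j))\ge c\Lambda/(m+2)$ for some $j\le k$.

By Fatou's lemma, the set of $\theta$ for which $\limsup_TP_T(r(T)+l)>0$ for some $l$ has positive measure. It is invariant. Indeed, $\delta_2=(H-V(1))\delta_1-\delta_0$, and there is a similar formula for $\delta_{-1}$, so $P_T(r)$ at $\theta\pm\omega$ is at most $CP_T(r+2)$ at $\theta$. Hence the set has full measure, and $\underline\xi=0$ on it.
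\end{proof}

\section{Rough potentials}\label{rough}

In this section we prove Proposition \ref{constr}. At stage $k$ we change the potential on a small interval $S_k$ so as to create a solution that is bounded above and below and vanishes at all visits to $S_{k+1}$. Later changes on $S_{k+1}$ do not affect this solution. We then add a small function $s_k$ that is almost constant along long pieces of each orbit. For a given phase this only shifts the energy, but on average it smooths $\N$.

\paragraph{Parameters.}
A \emph{visit} to $S\subset\T$ is an $n$ with $\theta+n\omega\in S$. Since $\omega$ has bounded type, there is $A\ge1$ such that $\|n\omega\|\ge1/(A|n|)$ for $n\ne0$, $q_{n+1}\le Aq_n$, and consecutive visits to an interval of length $a$ are at most $A/a$ apart.

We choose, in this order, a large integer $Q$, a large $M$, a small $b>0$ and a large integer $\ell_1$. Constants $C$ depend only on $\omega$ and $Q$. Let $\mu_k$ be nonincreasing, with $\mu_1=1$ and $\mu_{k+1}\ge\mu_k/2$. In part 1 we take $\mu_k\to0$ slowly, and in part 2 we take $\mu_k\equiv1$. Put
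\[
\ell_k=Q^{k-1}\ell_1,\qquad S_k=[-\ell_k^{-1},\ell_k^{-1}],\qquad S_k'=\tfrac12S_k,\qquad R_k=\lfloor\ell_k/(3A)\rfloor,
\]
\[
\eps_k=e^{-b\mu_k\ell_k},\qquad r_1=100,\qquad r_k=\ell_k^{-2}\ \ (k\ge2),\qquad E_k=6+r_1+\dots+r_k .
\]
Let $N_k$ be a denominator of $\omega$ with $1\le N_ke^{-M\ell_k/\mu_k}\le A$. Visits to $S_k$ are more than $R_k+1$ apart, and
\begin{equation}\label{par}
e^{-R_k/3}\le\eps_k\le r_{k+1}/100,\qquad N_k^{-1/2}\le\eps_{k+1}\le\eps_k^2,\qquad N_{k+1}\ge N_k^{10}.
\end{equation}
Let $s_k(\theta)=-2\eps_k\|N_k\theta\|\in[-\eps_k,0]$. Since $\|N_k\omega\|\le1/N_k$,
\begin{equation}\label{drift}
|s_k(\theta+n\omega)-s_k(\theta)|\le|n|/N_k .
\end{equation}

Write $H[g]$ for the operator \eqref{H} with sampling function $g$. Start from $f_0=4\cos2\pi\theta$. Its Lyapunov exponent is at least $\log2$ \cite{He} and is continuous \cite{BJ}. We construct Lipschitz functions $f_k$ with values in $[-5,107]$ such that
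\begin{equation}\label{ind}
H[f_k]\le E_k+r_{k+1}/4,\qquad f_k=f_{k-1}+s_k\ \text{ off }S_k .
\end{equation}
For $k\ge j-1$ this gives $f_k\le f_{j-1}$ off $S_j$. By the min-max principle,
\begin{equation}\label{cnt}
\#\{\text{eigenvalues of }H_I[f_k]\text{ above }E_{j-1}+r_j/4\}\le\#\{\text{visits to }S_j\text{ in }I\}.
\end{equation}
Assume that $f_0,\dots,f_{k-1}$ have been constructed.

\paragraph{Step 1: decay.}
Let $\theta\in S_k$ and $E\ge E_k$, and use the potential $f_{k-1}$. For $j\le k$, the box $[1,R_j]$ contains no visit to $S_j$, and at most $R_j/R_i$ visits to $S_i$ for $i<j$. By \eqref{cnt}, its eigenvalues are at distance at least $75$ from $E$, except for at most $R_j/R_i$ of them at distance at least $\frac34r_{i+1}$, for each $1\le i<j$. Hence
\[
\log D_{[1,R_j]}(E)\ge R_j\Big(\log75-\sum_{i\ge1}R_i^{-1}\log\frac{100}{r_{i+1}}\Big)\ge2R_j .
\]
Also $\|G_{[1,R_1]}\|\le1/75$, $\|G_{[1,R_j]}\|\le2/r_j$ and $\|G_{[1,\infty)}\|\le2/r_k$. Applying \eqref{res} to successive boxes, we get
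\begin{equation}\label{small}
\|G_{[1,R_k]}\delta_1\|,\ \|G_{[1,\infty)}\delta_1\|\le\frac1{75}+\sum_{j\ge1}\frac{2e^{-2R_j}}{r_{j+1}}\le\frac1{50}.
\end{equation}
Next let $J=[1,c]$ with $R_k<c\le\infty$, and let $J$ carry any potential that agrees with the present one on $[1,R_k]$ and satisfies $E-H_J\ge\eps_k/2$. Then
\begin{equation}\label{tail}
\|G_J\delta_1-G_{[1,R_k]}\delta_1\|\le2\eps_k^{-1}e^{-2R_k}\le e^{-R_k}.
\end{equation}
The same bounds hold on the left half-line. We will combine them with the resolvent identity for two potentials and two energies:
\begin{equation}\label{two}
G_J(1,1)-G_J'(1,1)=\sum_nG_J(n,1)\,G_J'(n,1)\,\big(V(n)-E-V'(n)+E'\big).
\end{equation}

\paragraph{Step 2: a flat piece of spectrum.}
For $\theta\in S_k$, with potential $f_{k-1}$ and energy $E_k$, put
\[
\Sigma_k(\theta)=G_{[1,\infty)}(1,1)+G_{(-\infty,-1]}(-1,-1),\qquad
\Delta_k=E_k-f_{k-1}-\Sigma_k=\frac1{G(0,0)}>0 .
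\]
Let $\chi_k$ be $1$ on $S_k'$, $0$ off $S_k$, and linear in between. Define $g_k=f_{k-1}+\chi_k\Delta_k$. Then $g_k=E_k-\Sigma_k$ on $S_k'$. In Step 4 we will have $-\eps_k\le f_k-g_k\le2\eps_k$.

We claim that $\Delta_k\le2r_k$. This is clear for $k=1$. For $k\ge2$ we have $S_k\subset S'_{k-1}$, so $\Delta_k\le r_k+\eps_{k-1}+\Sigma_{k-1}-\Sigma_k$. At the sites $0<|n|\le R_{k-1}$ the potentials $f_{k-1}$ and $f_{k-2}$ differ by at most $\eps_{k-1}$. So \eqref{small}--\eqref{two} give
\[
|\Sigma_{k-1}-\Sigma_k|\le10^{-3}(r_k+\eps_{k-1})+Ce^{-R_{k-1}},
\]
and the claim follows.

Let $\md(g,h)$ denote the modulus of continuity of $g$. By \eqref{small} and \eqref{two}, the modulus of $\Sigma_k$ on $S_k$ is at most that of $f_{k-1}$. Since $g_k=(1-\chi_k)f_{k-1}+\chi_k(E_k-\Sigma_k)$ and $\Lip\chi_k=2\ell_k$,
\begin{equation}\label{modg}
\md(g_k,h)\le\md(f_{k-1},h)+4r_k\ell_kh .
\end{equation}

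Finally, we show that
\begin{equation}\label{top}
H[g_k]\le E_k+\eps_k/2 .
\end{equation}
Fix any phase. For each visit $x$ to $S_k$ let $\psi_x=G(\cdot,x)/G(x,x)>0$, still with potential $f_{k-1}$ and energy $E_k$. If $x'$ is the next visit, then $\psi_x(x')\le e^{-R_k}$ by \eqref{tail}, and $\psi_x=\psi_x(x')\psi_{x'}$ on $[x',\infty)$. The same is true to the left. Thus $\psi=\sum_x\psi_x$ converges, and $1\le\psi(x)\le1+3e^{-R_k}$ at every visit. The sequence $(H[g_k]-E_k)\psi$ vanishes off the visits. At a visit it equals $\Delta_k(\chi_k\psi-1)\le600e^{-R_k}$. So $H[g_k]\psi\le(E_k+\eps_k/2)\psi$ pointwise, and the Schur test gives \eqref{top}.

\paragraph{Step 3: a bounded solution with prescribed zeros.}
Put $E=E_k+\eps_k$ and fix any phase $\theta$. Let $x_i$ be the visits to $S_k'$ in increasing order, and call the visits to $S_{k+1}$ \emph{nodes}. Let $G_i$ be the resolvent of $H[g_k]$ at $E$ on the open interval $(x_i,x_{i+1})$. By \eqref{top}, $\|G_i\|\le2/\eps_k$. Put
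\[
\tau_i=G_i(x_i+1,x_{i+1}-1),\qquad
d_i=E-g_k(\theta+x_i\omega)-G_i(x_i+1,x_i+1)-G_{i-1}(x_i-1,x_i-1).
\]
Any real sequence $(c_i)$ extends uniquely to a sequence $u$ with $u(x_i)=c_i$ that solves $H[g_k]u=Eu$ off the $x_i$. It satisfies
\begin{equation}\label{eff}
\big((E-H[g_k])u\big)(x_i)=d_ic_i-\tau_{i-1}c_{i-1}-\tau_ic_{i+1}.
\end{equation}

The number $1/\tau_i$ is a positive determinant of size at most $A\ell_k$. Together with \eqref{tail} this gives
\[
e^{-C_0R_k}\le\tau_i\le e^{-R_k},
\]
where $C_0$ depends only on $\omega$. Recall that $g_k=E_k-\Sigma_k$ on $S_k'$. Compare the diagonal resolvent entries in $d_i$ and in $\Sigma_k$ with those of the boxes of length $R_k$. By \eqref{small}--\eqref{two},
\[
|d_i-\eps_k|\le4e^{-R_k}+10^{-3}\eps_k\le\eps_k/4 .
\]

Consider two consecutive nodes, and relabel them $x_0$ and $x_{m+1}$. Then $m+1\ge Q/(2A^2)$, and we choose $Q$ so that $m-1\ge2C_0$. Put $c_0=c_{m+1}=0$, and let $c_1,\dots,c_m$ be the geometric progression from $1/\tau_0$ to $1/\tau_m$. Its ratio lies between $e^{-R_k/2}$ and $e^{R_k/2}$. Define
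\[
e_k(\theta+x_i\omega)=d_i-\frac{\tau_{i-1}c_{i-1}+\tau_ic_{i+1}}{c_i},\qquad1\le i\le m .
\]
The recipe commutes with the rotation, so it defines a function $e_k$ on $S_k'\setminus S_{k+1}$, which we extend by zero. The fraction is at most $2e^{-R_k/2}$, so $0\le e_k\le2\eps_k$.

Now give the $c_i$ opposite signs on the two sides of each node. Then \eqref{eff} vanishes at the nodes, and at the other $x_i$ it equals $e_kc_i$. At the latter sites $1\le|c_i|\le e^{C_0R_k}$, and every site is within $2A\ell_k$ of one of them. We have obtained, for every $\theta$, a real sequence $u$ with
\begin{equation}\label{sol}
\begin{gathered}
H[g_k+e_k]u=(E_k+\eps_k)u,\qquad u=0\text{ at all visits to }S_{k+1},\\
e^{-C\ell_k}\le\|(u(n),u(n-1))\|\le e^{C\ell_k}\quad\text{for all }n .
\end{gathered}
\end{equation}

Let $Z_k=\{\zeta+i\omega:\zeta\in\partial S_k'\cup\partial S_{k+1},\ |i|\le A\ell_{k+1}\}$. On each component of $\T\setminus Z_k$ the pattern of visits that enters the definition of $e_k$ is constant. The bounds on $\|G_i\|$ and $\tau_i$ and the resolvent identity show that $e_k$ is Lipschitz there, with constant at most $e^{C\ell_k}\Lip g_k$.

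\paragraph{Step 4: smoothing and shifting.}
Let $\tilde e_k(\theta)$ be the average of $e_k$ over the interval with center $\theta$ and radius $N_k^{-1/2}$. Then $\tilde e_k$ is supported in $S_k$, $0\le\tilde e_k\le2\eps_k$, and $\Lip\tilde e_k\le\eps_kN_k^{1/2}$. Define
\[
f_k=g_k+\tilde e_k+s_k .
\]
By \eqref{top} and \eqref{par}, \eqref{ind} holds. We have $-4\le g_1\le106$ and $\|f_k-f_{k-1}\|_\infty\le2r_k+3\eps_k$, so $f_k$ takes values in $[-5,107]$. This completes the induction.

By \eqref{modg}, $\Lip g_k\le C\ell_1+\sum_{j<k}3\eps_jN_j\le N_k^{1/9}$. Since $M$ is large, it follows that
\begin{equation}\label{approx}
|\tilde e_k(\theta)-e_k(\theta)|\le N_k^{-1/3}\qquad\text{if }\operatorname{dist}(\theta,Z_k)>N_k^{-1/2}.
\end{equation}
The $f_k$ converge uniformly to a function $f$, which satisfies \eqref{cnt} for all $j$. Moreover,
\begin{equation}\label{form}
f=g_k+\tilde e_k+\sum_{j\ge k}s_j\quad\text{off }S_{k+1},
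\end{equation}
\begin{equation}\label{modf}
\md(f,h)\le C\ell_1h+\sum_j\big(\md(\tilde e_j,h)+\md(s_j,h)\big).
\end{equation}

\paragraph{Regularity of $f$.}
Put $\gamma_j=b\mu_j^2/(4M)$, so that $N_j^{\gamma_j}\le\eps_j^{-1/2}$. The $j$th term in \eqref{modf} is at most
\[
3\eps_j\min(1,N_jh)\le3\eps_j^{1/2}h^{\gamma_j}.
\]
So $f$ is H\"older if $\mu_j\equiv1$. In general, let $1/N_k\le h\le1$. For $j\le k$ we have $h^{\gamma_j}\le h^{\gamma_k}$. For $j>k$ we have $\eps_j\le\eps_j^{1/2}\eps_k^{1/2}\le\eps_j^{1/2}h^{\gamma_k}$. Thus $\md(f,h)=O(h^{\gamma_k})$, uniformly in $k$.

Note that $N_k\ge e^k$ for any choice of $(\mu_j)$. By the hypothesis on $w$, we can let $\mu_k\to0$ so slowly that $h^{\gamma_k}\le w(h)$ for all $h\le e^{1-k}$, once $k$ is large. Using this for $1/N_k\le h<1/N_{k-1}$ gives $\md(f,h)=O(w(h))$.

\paragraph{Transparency.}
Let $T$ be large, with $N_{k-1}^{1/6}\le T<N_k^{1/6}$, and fix $\theta$. We claim that for at least one $l\in\{k,k+1\}$, all the points $\theta+n\omega$ with $|n|\le3T$ are at distance more than $N_l^{-1/2}$ from $Z_l$.

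Otherwise $\|\zeta-\zeta'+i\omega\|\le2N_k^{-1/2}$ for some $|i|\le N_k^{1/5}$, where $\zeta,\zeta'$ are boundary points in the definitions of $Z_k$ and $Z_{k+1}$. These are distinct multiples of $1/(2\ell_{k+2})$, so $i\ne0$. Multiplying by $2\ell_{k+2}$ gives $\|2\ell_{k+2}i\omega\|\le4\ell_{k+2}N_k^{-1/2}$. This contradicts the bounded type of $\omega$ and proves the claim.

For this $l$ put $s=\sum_{j\ge l}s_j(\theta)$. Let $\tilde V(n)=f(\theta+n\omega)$ at the visits to $S_{l+1}$, and $\tilde V(n)=(g_l+e_l)(\theta+n\omega)+s$ elsewhere. By \eqref{drift}, \eqref{approx} and \eqref{form},
\[
|\tilde V(n)-f(\theta+n\omega)|\le N_l^{-1/3}+6T/N_l\le1/T\qquad\text{for }|n|\le3T .
\]
The sequence in \eqref{sol} at stage $l$ vanishes at the visits to $S_{l+1}$. It therefore solves the equation with potential $\tilde V$ and energy $E_l+\eps_l+s$. We get transparency with $B=e^{C\ell_{k+1}}$, and $\log B/\log T\le C\mu_{k-1}/M$. This ratio tends to zero in part 1, and it is at most $1/100$ in part 2.

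\paragraph{The density of states.}
It remains to estimate $L$. We begin with a Wegner estimate below the energy $E_k$.

\begin{lemma}\label{wegner}
If $k\ge1$, $\eta\ge\eps_{k+1}$ and $E+\eta\le E_k-r_k/4$, then $\N(E;\eta)\le C\eta/\eps_k$.
\end{lemma}

\begin{proof}
Let $I=[1,m]$ with $m=\lfloor N_k^{1/2}\rfloor$. Let $J\subset\T$ be one of the $2N_k$ intervals on which $s_k$ is linear. Take $\theta,\theta'\in J$ with $s_k(\theta')-s_k(\theta)=C_1\eta$, where $C_1$ is a large constant. We may assume that $C_1\eta<\eps_k$. Let $H$ and $H'$ be the restrictions of $H_\theta$ and $H_{\theta'}$ to $I$.

Call $x\in I$ special if $\theta'+x\omega\in2S_{k+1}$, and let $\Pi$ be the projection on the special sites. At the other sites, \eqref{par}, \eqref{drift} and \eqref{form} show that $H'-H=C_1\eta+O(\eps_{k+1})$. At all sites, \eqref{modf} shows that $|H'-H|\le C_1\eta+O(\eps_{k+1})$. The implied constants are absolute. Therefore
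\begin{equation}\label{mono}
H'-H\ge C_1\eta(1-2\Pi)-O(\eps_{k+1}).
\end{equation}

Special sites are more than $2R_k+3$ apart. So all but at most two of them are at distance more than $R_k+1$ from the ends of $I$. For each such $x$ put
\[
\varphi_x=\delta_x+G_{[x+1,x+R_k]}\delta_{x+1}+G_{[x-R_k,x-1]}\delta_{x-1},
\]
computed with potential $f_{k-1}$, phase $\theta'$ and energy $E_k$. By \eqref{small}, $\|\varphi_x-\delta_x\|\le1/25$. Since $\theta'+x\omega\in S_k'$, Step 1 gives
\[
(E_k-H')\varphi_x=(g_k-f)\delta_x+(f_{k-1}-f)(\varphi_x-\delta_x)+O(e^{-R_k}).
\]
Here $|g_k-f|\le3r_{k+1}$, and $|f_{k-1}-f|\le2\eps_k$ off $S_k$. So these vectors have norm at most $4r_{k+1}$, and they have disjoint supports.

Let $\psi$ be a unit vector in the spectral subspace of $H'$ for $(-\infty,E+\eta]$ that vanishes at the two exceptional sites. On this subspace $E_k-H'\ge r_k/4$, so
\[
\Big(\sum_x|\langle\psi,\varphi_x\rangle|^2\Big)^{1/2}\le16\,r_{k+1}/r_k\le16/Q^2 .
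\]
Hence $\|\Pi\psi\|\le16/Q^2+1/25\le1/2$. For $C_1$ large, \eqref{mono} now gives $\langle H\psi,\psi\rangle<E-\eta$. By the min-max principle,
\[
\nu_{\theta',I}(E+\eta)\le\nu_{\theta,I}(E-\eta)+2/m .
\]
The map $\theta'\mapsto\theta$ is a translation by $C_1\eta|J|/\eps_k$. Integrate over $\theta'$, sum over $J$ and use \eqref{count}. We get $\N(E;\eta)\le C_1\eta/\eps_k+6/m$, and $1/m\le2\eta$ by \eqref{par}.
\end{proof}

Fix $E$, and let $k\in\{0,1,\dots,\infty\}$ be the number of $j\ge1$ with $E>E_j-r_j/2$. We claim that for $0<\eta\le\eps_1^2$,
\begin{equation}\label{ids}
\N(E;\eta)\le C\eta^{1/4}+2\ell_k^{-1}\,1_{\{\eta\ge\eps_{k+1}^2\}},
\end{equation}
where the last term is absent if $k=0$ or $k=\infty$.

Suppose first that $k<\infty$ and $\eta\le\eps_{k+1}^2$. Choose $l>k$ with $\eps_{l+1}^2\le\eta\le\eps_l^2$, and put $\eta'=\max(\eta,\eps_{l+1})$. Then $\eta'\le\eps_l^2$ and $\eta'\le\sqrt\eta$. Lemma \ref{wegner} applies at level $l$ and gives $\N(E;\eta')\le C\sqrt{\eta'}\le C\eta^{1/4}$.

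Otherwise $k\ge1$. Let $j\le k$ be maximal with $r_j\ge4\eta$. Then $E-\eta>E_{j-1}+r_j/4$, so $\N(E;\eta)\le2/\ell_j$ by \eqref{cnt}. Either $j=k$, or $1/\ell_j=Q\sqrt{r_{j+1}}<2Q\sqrt\eta$. This proves \eqref{ids}.

Integrating \eqref{ids}, we get for $y\le\eps_1^2$
\begin{equation}\label{dini2}
\int_0^y\N(E;\eta)\frac{d\eta}\eta\le Cy^{1/4}+4Qb\,\sup\{\mu_j:\eps_j^2\le y\}.
\end{equation}
If $\mu_j\to0$, the right side tends to zero with $y$. By \eqref{dini}, $L$ is then a uniform limit of continuous functions, and so is continuous.

For positivity let $\N_0$ and $\sigma_0$ belong to $f_0$. Since $|f-f_0|\le2\eps_1$ off $S_1$,
\[
\N(E;s)\le\N_0(E;s+2\eps_1)+4/\ell_1 .
\]
Apply Lemma \ref{pot} to the operator $H[f_0]$, with $\nu=\N$, $\eta=2\eps_1$, $\rho=4/\ell_1$ and $y=\eps_1^2$. Recall that $\sigma_0$ satisfies \eqref{little}. Together with \eqref{dini} and \eqref{dini2} this gives, for $|E|\le K/2$,
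\[
L(E)\ge\log2-8b-4Qb-o(1)\qquad\text{as }\ell_1\to\infty .
\]
So $L(E)\ge1/2$ when $b$ is small and $\ell_1$ is large. For $|E|>K/2$ the Thouless formula gives $L(E)\ge\log3$. Proposition \ref{constr} is proved.\qed

\section{Proof of the main lemmas}\label{proofs}

\begin{proof}[Proof of Lemma \ref{DK}]
We may take $I=[1,q]$. Let $|\omega-p_n/q|<q^{-2}$ and $x_l=\theta+lp_n/q$. Given $\theta'$, choose $i$ with $\|\theta'-x_i\|\le1/(2q)$. If $j,l\in I$ and $l\equiv i+j\pmod q$, then $\theta+l\omega$ and $\theta'+j\omega$ are both within $2/q$ of $x_l$. So, after a cyclic shift, the two potentials differ at $l$ by at most $\osc_{2/q}f(x_l)$.

If this exceeds $\eta$, then $\osc_{3/q}f>\eta$ on the interval of length $1/q$ centered at $x_l$. Hence there are at most $q\,|\{\osc_{3/q}f>\eta\}|$ such $l$. Closing $I$ into a cycle is a rank two perturbation, and so
\[
\nu_{\theta,I}(x)\le\nu_{\theta',I}(x+\eta)+|\{\osc_{3/q}f>\eta\}|+4/q .
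\]
Average over $\theta'$, or over $\theta$, and use \eqref{count}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pot}]
The left side equals $\log K-\int_y^K\nu(E;s)\,ds/s$. Use the hypothesis, and write $\frac1s=\frac1{s+\eta}+\frac\eta{s(s+\eta)}$. By the Thouless formula,
\[
\int_y^K\N(E;s+\eta)\frac{ds}{s+\eta}\le\log K-L(E)+\eta .
\]
Split the remaining integral at $s=\eta$ and $s=\sqrt\eta$:
\[
\int_y^K\N(E;s+\eta)\frac{\eta\,ds}{s(s+\eta)}\le\sigma(2\eta)\log\frac Ky+\sigma(2\sqrt\eta)+\sqrt\eta .\qedhere
\]
\end{proof}

In the last two proofs we use Parseval's identity in the form
\begin{equation}\label{pars}
\frac2T\int_0^\infty e^{-2t/T}|\langle e^{-itH}\delta_j,\delta_n\rangle|^2dt=\frac1{\pi T}\int_\R|G(n,j;E+i/T)|^2\,dE .
\end{equation}

\begin{proof}[Proof of Lemma \ref{transport}]
Choose $j_0\in\{0,1\}$ with $|u(j_0)|\ge1/(2B)$. Let $|E'-E|\le1/T$, $v=G(E'+i/T)\delta_{j_0}$ and $S=\sum_{|j|\le2T+1}|v(j)|$. For $|j|\le3T$,
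\[
v(j+1)+v(j-1)+(\tilde V(j)-E)v(j)=\phi(j),\qquad|\phi(j)+\delta_{j_0}(j)|\le3|v(j)|/T .
\]
The Wronskian $W_j=v(j)u(j-1)-v(j-1)u(j)$ satisfies $W_{j+1}-W_j=u(j)\phi(j)$. By averaging, $|W_j|\le CBS/T$ for some $j\in[T,2T]$ and for some $j\in[-2T,-T]$. Summing from these points towards $j_0$, we get the same bound for all $|j|\le T$. The jump of $W$ at $j_0$ then shows that
\begin{equation}\label{S}
S\ge cT/B^2 .
\end{equation}

Put $U_j=(u(j),u(j-1))$ and $Y_j=(v(j),v(j-1))$. Write $Y_j=\alpha_jU_j+Y_j^\perp$ with $Y_j^\perp\perp U_j$. Then $\|Y_j^\perp\|\le B|W_j|$. The one-step transfer matrix of $\tilde V$ is bounded, maps $U_j$ to $U_{j+1}$, and maps $Y_j$ to $Y_{j+1}-(\phi(j),0)$. Hence
\[
|\alpha_{j+1}-\alpha_j|\le CB^2|W_j|+B|\phi(j)| .
\]
Let $4\le n\le T/2$. Summing and using \eqref{S}, we get $|\alpha_j-\alpha_{j'}|\le CB^3nS/T$ for $|j|,|j'|\le2n$. Therefore
\[
|v(j)|\le B^2\|Y_{j'}\|+CB^4nS/T .
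\]
Sum over $|j|\le n$ and average over $n+2\le j'\le2n$. With $S'=\sum_{n<|j|\le2T+1}|v(j)|$ this gives
\[
S\le CB^2S'+CB^4n^2S/T .
\]
Take $n=\lfloor c\sqrt T/B^2\rfloor$ with $c$ so small that the last term is at most $S/2$. Then $S'\ge cT/B^4$. By the Cauchy--Schwarz inequality,
\[
\sum_j|j|^p|v(j)|^2\ge c_pn^{p-1}T^2B^{-8}.
\]
Integrate over $E'$ and use \eqref{pars}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{energy}]
Put $y=1/T$. Let $m_y^I$ be the convolution of $m^I$ with the Poisson kernel at height $y$, and let $U^I(E)=\int\log|E+iy-x|\,dm^I(x)$. Then $F(n,T)=\E\int U^I\,dm_y^I$.

(a) At $z=E+is$, the resolvents of $H$ and $H_I\oplus H_{\Z\setminus I}$ differ by an operator of rank at most $4$ and norm at most $2\min(s^{-1},s^{-2})$. Take the trace over $I$ and integrate over $s\ge y$:
\begin{equation}\label{UD}
\big|\,|I|\,U^I(E)-\log|D_I(E+iy)|\,\big|\le C\log T .
\end{equation}
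Since $1/D_I$ is an entry of the resolvent, $|D_I(E+iy)|\ge y$. Thus $U^I\ge-C|I|^{-1}\log T$, which gives (a).

(b) We use the identity
\begin{equation}\label{four}
\log|x+2iy|=\int_0^\infty\big(e^{-\xi}-e^{-2y\xi}\cos x\xi\big)\frac{d\xi}\xi .
\end{equation}
For a signed measure $\lambda$ of total mass zero it gives
\[
\|\lambda\|_T^2:=-\iint\log|x-x'+2iy|\,d\lambda\,d\lambda=\int_0^\infty|\hat\lambda(\xi)|^2e^{-2y\xi}\frac{d\xi}\xi ,
\]
which is nonnegative and increases with $T$. Split an interval $I'$ of length $n'$ into intervals $I$ of length $n$. Then $m^{I'}$ is the average of the $m^I$. By stationarity, $F(n',T)-F(n,T)$ is the average of $\E\|m^I-m^{I'}\|_T^2$. This gives (b).

(c) Let $I_-,I_0,I_+$ be consecutive intervals of length $n$. Let $\mathcal T$ be the set of $E$ at which both $|D_{I_\pm}(E+iy)|\ge2T$. For $E\in\mathcal T$ and $j\in I_0$, \eqref{res} shows that at least half of $\|G(E+iy)\delta_j\|^2$ is carried by $I_-\cup I_0\cup I_+$. The density of $m_y^{I_0}$ is the average over $j\in I_0$ of $\frac y\pi\|G(E+iy)\delta_j\|^2$. So \eqref{pars} and stationarity give
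\[
\E\,m_y^{I_0}(\mathcal T)\le4\,\E P_T(2n).
\]
Off $\mathcal T$ we have $\min(U^{I_-},U^{I_+})\le Cn^{-1}\log T$, by \eqref{UD}. For $|E|\le K$ we have $U^{I_\pm}\le C$, and the region $|E|>K$ contributes at most $Cy$ to the integral below. Hence
\begin{equation}\label{min}
\E\int\min(U^{I_-},U^{I_+})\,dm_y^{I_0}\le C\big(\E P_T(2n)+n^{-1}\log T+T^{-1}\big).
\end{equation}

Next let $\lambda=m^{I_\pm}-m^{I_0}$ and $\Phi=U^{I_\pm}-U^{I_0}$. Since $\log T\le n$, we have $\int U^I\,dm^I_y\ge-C$ for each of the three intervals. It follows that $\|\lambda\|_T\le C$ and, by \eqref{four}, that $\|m_y^{I_0}\|_{H^{-1/2}}\le C$. Now $|\hat\Phi(\xi)|=\pi|\hat\lambda(\xi)|e^{-y|\xi|}/|\xi|$ and $|\hat\lambda(\xi)|\le C|\xi|$. Splitting the integral at $|\xi|=\|\lambda\|_T$ gives $\|\Phi\|_{H^{1/2}}^2\le C\|\lambda\|_T$. Taking the absolute value increases the $H^{1/2}$ norm by at most a constant factor, so
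\[
\int|\Phi|\,dm_y^{I_0}\le C\|\lambda\|_T^{1/2}.
\]
Also $\E\|\lambda\|_T^2=4(F(2n,T)-F(n,T))$. Combining this with \eqref{min}, we obtain
\[
F(n,T)\le C\Big(\E P_T(2n)+n^{-1}\log T+T^{-1}+\big(F(2n,T)-F(n,T)\big)^{1/4}\Big).
\]
On the powers of two in $[n,n^2]$, the function $F(\cdot,T)$ is nondecreasing and bounded in absolute value by $C$. So $F(2n'',T)-F(n'',T)\le C/\log n$ for some power of two $n''\in[n,n^2/2]$. Apply the last inequality at $n''$, and use $F(n,T)\le F(n'',T)$.

(d) The function $x\mapsto\log|E+iy-x|$ is $T$-Lipschitz. For $|I|=q$, Lemma \ref{DK} and \eqref{UD} therefore give
\[
U^I(E)\ge L(E+iy)-CT(\eta+\rho)\qquad\text{for all }E\text{ and }\theta .
\]
If $|I|=n\ge q^2$, split $I$ into intervals of length $q$ and a remainder of relative length at most $1/q\le\rho$. The same bound follows. Integrate it against $m_y^I$. Since $\E\,m^I=\N$, the main term is $\iint\log|x-x'+2iy|\,d\N\,d\N\ge\Lambda$.
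\end{proof}

\end{document}
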